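\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calu}{\mathcal{U}}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{On the weak periodicity of multiple tilings of $\ZZ^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greenfeld and Tao proved that every translational tiling of $\ZZ^2$ by a finite set is weakly periodic, and that this fails for tilings of level $4$. We settle the remaining levels. We construct a tiling of level $2$ that is not weakly periodic. On the other hand, at levels $2$ and $3$ we prove weak periodicity for every uniformly recurrent tiling, and for almost every tiling with respect to any invariant measure, with periods depending only on the tile. The latter statements fail at every level $k\geq 4$.

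MSC subject codes: 52C22, 05B45, 37B52.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\subset\ZZ^2$ be a finite set and let $k\in\NN$. A set $A\subset\ZZ^2$ is a {\em tiling of level $k$} by $F$ if each point of $\ZZ^2$ belongs to exactly $k$ of the translates $F+a$, $a\in A$. Equivalently,
$$
\one_F*\one_A=k.
$$
A planar tiling need not have any period, even when $k=1$, since different parts of it may slide in different directions. The following notion allows for this.

\begin{definition}
A set or a function on $\ZZ^2$ is {\em singly periodic} if it is invariant under some nonzero translation, and {\em periodic} if it is invariant under $N\ZZ^2$ for some $N\in\NN$. A set is {\em weakly periodic} if it is a finite disjoint union of singly periodic sets.
\end{definition}

The tilings of a given level by $F$ form a compact subset of $\{0,1\}^{\ZZ^2}$ on which $\ZZ^2$ acts by translations. By an {\em invariant measure} we mean a translation invariant Borel probability measure on this space. A tiling is {\em uniformly recurrent} if its orbit closure is minimal, that is, if each of its finite patterns recurs with bounded gaps.

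Bhattacharya \cite{Bh} proved that almost every tiling of level $1$, with respect to any invariant measure, is weakly periodic. This was the main step in his proof of the periodic tiling conjecture in $\ZZ^2$. Greenfeld and Tao \cite{GT1} then showed that {\em every} tiling of level $1$ is weakly periodic, with explicit bounds on the periods. In the same paper they gave a tiling of level $4$, by a set of eight points, that is not weakly periodic.

Two weaker statements are known at all levels. The function $\one_A$ is a finite sum of singly periodic functions, which may however take infinitely many values (Kari and Szabados \cite{KS}; see also \cite{GT1}). Also, a set that tiles at level $k$ has at least one periodic tiling of that level (Greenfeld and Tao \cite{GT2}). To our knowledge, it has remained open whether the theorems of \cite{Bh} and \cite{GT1} on weak periodicity extend to levels $2$ and $3$.

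It turns out that the first one does and the second does not. Throughout, we assume that $|F|\geq2$.

\begin{theorem}\label{low-levels}
Let $u_1,\dots,u_m$ be primitive vectors, one for each direction determined by two points of $F$. There is an $N\in\NN$, depending only on $F$, such that the following statements hold for the tilings $A$ by $F$ of any level $k\leq 3$.
\begin{itemize}
\item[(i)] For every $A$ and every coset $C$ of $N\ZZ^2$, there are sets $B_j\subset C$ with $B_j+Nu_j=B_j$ such that $\one_A-\sum_{j=1}^m\one_{B_j}$ is constant on $C$. In particular, $\one_A$ is an integer linear combination of indicator functions of singly periodic sets.
\item[(ii)] If $A$ is uniformly recurrent, then for every coset $C$ of $N\ZZ^2$ the set $A\cap C$ is invariant under one of the vectors $Nu_j$. In particular, $A$ is weakly periodic.
\item[(iii)] The conclusion of (ii) holds for almost every $A$ with respect to any invariant measure.
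\end{itemize}
\end{theorem}

The irregularity of the example in \cite{GT1} comes from the ``carry'' function $\{\theta x_1\}+\{\theta x_2\}-\{\theta(x_1+x_2)\}$, where $\theta$ is irrational and braces denote fractional parts. Such a function has mean $1/2$, so that at most six of them can contribute to the covering of a point when $k\leq 3$. Four or six carry functions can indeed add up to a constant, and so the tiling equation on a single coset does not rule them out. We show that these local identities cannot be assembled into a tiling. Every frequency involved forces three cyclotomic divisors, in three different directions, in the mask polynomial of $F$. The resulting triple zero leaves only a hexagonal configuration, which we exclude by a reflection argument.

Our second theorem shows that neither the recurrence assumption nor the bound on the level can be dropped.

\begin{theorem}\label{examples}
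\begin{itemize}
\item[(i)] For every $k\geq2$, there is a tiling of $\ZZ^2$ of level $k$ that is not weakly periodic.
\item[(ii)] For every $k\geq4$, there is a uniformly recurrent tiling of level $k$ such that, for every $A$ in its orbit closure, $\one_A$ is not a finite linear combination of indicator functions of singly periodic sets.
\end{itemize}
\end{theorem}

Thus weak periodicity holds for all tilings of level $k$ if and only if $k=1$, and it holds for all uniformly recurrent tilings, or almost surely, if and only if $k\leq3$. Part (ii) of Theorem \ref{examples} is a variant of the example in \cite{GT1}, included so that all levels are covered. The new results are Theorem \ref{low-levels} for $k=2,3$ and Theorem \ref{examples} (i) for the same levels. Two consequences are given in Section \ref{sec-cons}.

\section{Proof of Theorem \ref{low-levels}}

Put $\ell_j(x)=\det(u_j,x)$, so that $\ell_j$ maps $\ZZ^2$ onto $\ZZ$ with kernel $\ZZ u_j$. Fix a nonprincipal ultrafilter $\calu$ on $\NN$. For a bounded sequence $(a_n)$ we write
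$$
\avg_n a_n=\lim_{T\to\calu}\frac1T\sum_{n=1}^Ta_n .
$$
This average is linear, positive and shift invariant. Let $q=|F|!$. Choose a multiple $Q$ of $q$ such that $h_j:=Qu_j$ is an integer multiple of $qf$ whenever $f\in F-F$ is nonzero and parallel to $u_j$. Choose a multiple $N_0$ of $Q$ such that
$$
N_0\ZZ^2\subset Qf\ZZ+Qf'\ZZ\quad\hbox{for all linearly independent }f,f'\in F-F .
$$
In particular, $N_0\ZZ^2\subset h_i\ZZ+h_j\ZZ$ for $i\neq j$. Given a tiling $A$, define
$$
g_j(x)=\avg_n\one_A(x+nh_j).
$$
The function $g_j$ is $h_j$-periodic and takes values in $[0,1]$.

The next lemma follows the dilation and averaging method of \cite{Bh,GT1}; the dilation argument originates with Tijdeman \cite{Tij}. We include the proof for completeness.

\begin{lemma}\label{averages}
Let $A$ be a tiling by $F$ of any level $k$. Then:
\begin{itemize}
\item[(a)] $\one_A-\sum_jg_j$ is $N_0\ZZ^2$-periodic;
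\item[(b)] $\one_{F\cap L}*g_j$ is $N_0\ZZ^2$-periodic for every line $L$ parallel to $u_j$;
\item[(c)] on each coset of $N_0\ZZ^2$, the function $g_j$ is congruent mod $1$ to a real polynomial in $\ell_j$ of degree less than $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p>|F|$ be a prime. The $p$-fold convolution power of $\one_F$ is congruent to $\one_{pF}$ mod $p$, so that $\one_{pF}*\one_A\equiv k|F|^{p-1}\equiv k \pmod p$. Both $\one_{pF}*\one_A$ and $k$ lie in $[0,|F|]$, hence they are equal. By iteration,
\begin{equation}\label{dilation}
\one_{rF}*\one_A=k\quad\hbox{for all }r\in\NN\hbox{ with }r\equiv1\pmod q.
\end{equation}

Translating $F$ does not affect any of the assertions, so we may assume that $0\in F$. Averaging (\ref{dilation}) over $r=1+nq$, we get
$$
\one_A(x)=k-\sum_{f\in F\setminus\{0\}}\avg_n\one_A(x-f-nqf).
$$
The term indexed by $f$ is $qf$-periodic. Therefore $\one_A=\sum_j\varphi_j$, where $\varphi_j$ is bounded and $h_j$-periodic. The average of $\varphi_i$ along $h_j$ is invariant under both $h_i$ and $h_j$. It follows that $g_j-\varphi_j$ is $N_0\ZZ^2$-periodic, which proves (a).

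In (b) we may assume that $0\in F\cap L$. Averaging (\ref{dilation}) along $h_j$ gives $\one_{rF}*g_j=k$. Take $r=1+nQ$ and average in $n$. Since $Qf\in h_j\ZZ$ for $f\in F\cap L$, we obtain
$$
\one_{F\cap L}*g_j(x)=k-\sum_{f\in F\setminus L}\avg_n g_j(x-f-nQf).
$$
Each term on the right is invariant under $h_j$ and $Qf$, hence under $N_0\ZZ^2$.

For (c), write $\Delta_vg(x)=g(x+v)-g(x)$. Take $w\in\ZZ^2$ with $\ell_j(w)=1$, and let $v=N_0w$. For each $i\neq j$ there is an integer $a_i$ with $v\in a_ih_i+h_j\ZZ$. By (a),
$$
\Delta_v^mg_j=\Delta_v\prod_{i\neq j}\Delta_{a_ih_i}\,g_j=\Delta_v\prod_{i\neq j}\Delta_{a_ih_i}\,\one_A,
$$
which is integer valued. Thus $g_j(x+sN_0u_j+tv)$ is independent of $s\in\ZZ$, and its $m$-th difference in $t$ vanishes mod $1$. Newton's interpolation formula now gives (c).
\end{proof}

Our goal is to prove that, for $k\leq3$, the polynomials in (c) are constant mod $1$ on the cosets of a fixed lattice. The main step is the following statement, in which the functions $\tau_j$ will eventually be their linear coefficients.

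\begin{proposition}\label{seven}
Let $\tau_1,\dots,\tau_m:\ZZ^2\to\RR$ be periodic functions, not all zero, and let $\Gamma$ be the union of their supports. Assume that exactly three of the $\tau_j$ are nonzero at each point of $\Gamma$, and that for all $x\in\ZZ^2$,
\begin{equation}\label{balance}
\sum_j\tau_j(x)u_j=0,
\end{equation}
\begin{equation}\label{lines}
\sum_{f\in F\cap L}\tau_j(x-f)=0\quad\hbox{for every $j$ and every line $L$ parallel to }u_j.
\end{equation}
Then there are $x\in\ZZ^2$ and $\epsilon\in\{1,-1\}$ such that the set
$$
H(x,\epsilon):=\{f\in F:\ x+\epsilon f\in\Gamma\}
$$
has at least $7$ elements.
\end{proposition}

The hypotheses of Proposition \ref{seven} are in force in the next two lemmas.

\begin{lemma}\label{triple}
For all $j$, $x$ and $\epsilon$, the function $W_j(f)=\tau_j(x+\epsilon f)$ on $F$ has sum zero on each line parallel to $u_j$, and
\begin{equation}\label{moments}
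\sum_{f\in F}W_j(f)P(f)=0\quad\hbox{for every polynomial $P$ on $\RR^2$ of degree at most }2.
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $E\subset\ZZ^2$, let $E(X)=\sum_{f\in E}X^f$ be its mask polynomial, where $X^f=X_1^{f_1}X_2^{f_2}$. Expand $\tau_j(x)=\sum_\zeta c_j(\zeta)\zeta^x$ in a finite Fourier series, with $\zeta$ ranging over pairs of roots of unity.

Suppose that $c_j(\zeta)\neq0$, and let $L$ be parallel to $u_j$. By (\ref{lines}), $(F\cap L)(X)$ vanishes at $\zeta^{-1}$, and by complex conjugation also at $\zeta$. This proves the first assertion for both signs $\epsilon$. Moreover, $(F\cap L)(X)$ is a monomial times an integer polynomial in $X^{u_j}$. It is therefore divisible by the cyclotomic polynomial $\Phi_s(X^{u_j})$, where $s$ is the order of $\zeta^{u_j}$. Summing over $L$, we see that $\Phi_s(X^{u_j})$ divides $F(X)$ in the ring of Laurent polynomials.

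By (\ref{balance}) we have $\sum_ic_i(\zeta)u_i=0$. Any two of the $u_i$ are linearly independent, so that $c_i(\zeta)\neq0$ for at least three values of $i$. The corresponding cyclotomic divisors of $F(X)$ are pairwise relatively prime, since they are polynomials in monomials of different directions, and each vanishes at $\zeta^\epsilon$. Hence $F(X)$ vanishes to order at least $3$ at $\zeta^\epsilon$. Applying the operator $P(X_1\partial_1,X_2\partial_2)$, we get $\sum_{f\in F}P(f)\zeta^{\epsilon f}=0$. Multiply by $c_j(\zeta)\zeta^x$ and sum over $\zeta$ to obtain (\ref{moments}).
\end{proof}

Renumber the directions so that $\tau_1,\tau_2,\tau_3$ are simultaneously nonzero somewhere, and let $\Gamma'\subset\Gamma$ be the set where this happens. The {\em sign} of a point of $\Gamma'$ is the sign of $\tau_1$ there. Identify $\RR^2$ with $\CC$ by a real linear map that takes the lines $\RR u_1,\RR u_2,\RR u_3$ to $\RR,\omega\RR,\omega^2\RR$, where $\omega=e^{2\pi i/3}$.

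By a {\em hexagon} we will mean a set of six distinct points, divided into two equilateral triangles that have a common center and are mirror images of each other in the vertical line through it. A hexagon is determined by either of its triangles. The image of a hexagon under a point reflection $y\mapsto y_0-y$ is a hexagon.

\begin{lemma}\label{hexagon}
Suppose that $H=H(x,\epsilon)$ has at most $6$ elements and that $x+\epsilon H$ meets $\Gamma'$. Then $x+\epsilon H\subset\Gamma'$, and $H$ is a hexagon whose two triangles are mapped to points of positive and negative sign, respectively.
\end{lemma}

\begin{proof}
Let $H_j\subset H$ be the support of $W_j$. Each point of $H$ lies in exactly three of the sets $H_j$. By Lemma \ref{triple}, no line parallel to $u_j$ contains exactly one point of $H_j$.

Suppose that $1\leq|H_j|\leq5$. By (\ref{moments}), there is no $f\in H_j$ such that $H_j\setminus\{f\}$ can be covered by two lines avoiding $f$. If no four points of $H_j$ were collinear, such lines would exist for every $f$. If four were collinear and a fifth were off their line, they would exist for the fifth. Thus $H_j$ consists of at least four collinear points, and their line is parallel to $u_j$. Now choose $i\neq j$ such that $H_i$ meets $H_j$. If $|H_i|\leq5$, then $H_i$ consists of at least four points on a line parallel to $u_i$, and $|H|\geq7$. If $|H_i|=6$, then $H_i=H$. In that case each point of $H_j$ has a second point of $H$ on the line through it parallel to $u_i$, and $|H|\geq8$. Both are impossible.

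Hence $|H|=6$, and every nonempty $H_j$ equals $H$. It follows that $x+\epsilon H\subset\Gamma'$. By (\ref{balance}), $W_2$ and $W_3$ are nonzero constant multiples of $W_1$, so that $W_1$ has zero line sums in all three directions. Each of the six supporting lines of $H$ in these directions contains at least two points of $H$. Therefore $H$ is the vertex set of a convex polygon with six sides, and no three of its points are collinear. Each of the three directions thus matches the points where $W_1>0$ with those where $W_1<0$.

Call these points $a_s$ and $b_t$ respectively, with $s,t\in\ZZ_3$. For $e\in\ZZ_3$ put $y_e(z)=\operatorname{Im}(\omega^ez)$. These linear forms vanish on our three directions, and $y_0+y_1+y_2=0$. The three matchings form a Latin square of order $3$, so we can choose the labels so that
$$
y_{s+t}(a_s)=y_{s+t}(b_t)\quad\hbox{for all }s,t.
$$
In particular, $\sum a_s=\sum b_t$. We place the origin at the common centroid.

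Consider the function $(s,e)\mapsto y_e(a_s)$ on $\ZZ_3^2$. Its sums over the lines $s=\mathrm{const}$ and $e=\mathrm{const}$ vanish. Its sum over the line $e-s=t$ is $\sum_ey_e(b_t)=0$. By Fourier expansion on $\ZZ_3^2$, it depends only on $s+e$. Hence $y_e(a_s)=y_{e+s}(a_0)=y_e(\omega^sa_0)$ for all $e$, which means that $a_s=\omega^sa_0$. Also,
$$
y_e(b_t)=y_e(a_{e-t})=y_{-e}(a_{-t})=y_e(-\overline{a_{-t}}),
$$
so that $b_t=-\overline{a_{-t}}$. Thus $H$ is a hexagon.
\end{proof}

\begin{proof}[Proof of Proposition \ref{seven}]
Assume that $|H(x,\epsilon)|\leq6$ for all $x$ and $\epsilon$. Call a hexagon {\em active} if it arises as in Lemma \ref{hexagon} for some $x,\epsilon$. Active hexagons exist, and there are finitely many of them since they lie in $F$.

Let $H=H(x,\epsilon)$ be active, with triangles $\{a_s\}$, $\{b_t\}$ and center $c$. Write $\gamma(y)=x+\epsilon y$, and suppose that the points $\gamma(a_s)$ are the positive ones. Define the lattice points
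$$
d_{st}=3c-a_s-b_t .
$$
None of them belongs to $H$. Indeed, if $d_{st}=a_r$, then $b_t-c=-(a_s-c)-(a_r-c)$. For $r\neq s$ this makes $b_t$ a vertex of the first triangle, and for $r=s$ it contradicts $|b_t-c|=|a_s-c|\neq 0$. The case $d_{st}=b_r$ is symmetric. By the definition of $H$,
\begin{equation}\label{not-both}
\hbox{we cannot have both }d_{st}\in F\hbox{ and }\gamma(d_{st})\in\Gamma.
\end{equation}

Fix $s$. The point reflection $R(y)=3c-a_s-y$ preserves $\ZZ^2$, interchanges the two vertices $a_{s+1},a_{s+2}$, and takes $b_t$ to $d_{st}$. We have $\gamma(R(y))=x'-\epsilon y$ for some $x'\in\ZZ^2$, and this map takes $a_{s+1}$ and $a_{s+2}$ to positive points of $\Gamma'$. By Lemma \ref{hexagon}, $H'=H(x',-\epsilon)$ is an active hexagon with $a_{s+1},a_{s+2}$ in the same triangle. Only two equilateral triangles have this side, and $R$ interchanges them. Hence one of the following holds at the vertex $a_s$:
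\begin{itemize}
\item[(I)] $H'=H$, and $\gamma(d_{st})$ is a negative point of $\Gamma'$ for every $t$;
\item[(II)] $H'=R(H)$, and $d_{st}\in F$ for every $t$.
\end{itemize}
The same alternative holds at each vertex $b_t$, with the reflection $y\mapsto 3c-b_t-y$, which takes $a_s$ to $d_{st}$. There, case (I) says that $\gamma(d_{st})$ is a {\em positive} point of $\Gamma'$ for every $s$, and case (II) says that $d_{st}\in F$ for every $s$.

If (I) held at $a_s$, then by (\ref{not-both}) it would also hold at $b_t$, and $\gamma(d_{st})$ would be both negative and positive. Therefore (II) holds at every $a_s$, and $R(H)$ is active. Its center is $c-(a_s-c)$. For a suitable $s$, this point has a larger real part than $c$. Starting from an active hexagon whose center has the largest real part, we reach a contradiction.
\end{proof}

We now return to tilings. The second moment computation below is in the spirit of the analysis of multiple tilings in \cite{GT2}. We carry it out for a sequence of tilings, in order to get a lattice that does not depend on $A$.

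We will use Weyl's equidistribution theorem in the following form. For every $d\geq1$ and $\delta>0$, if $\alpha\in\RR/\ZZ$ has sufficiently large (possibly infinite) order, then there is a $T\in\NN$ such that $P(1),\dots,P(T)$ have discrepancy at most $\delta$ mod $1$ for {\em every} real polynomial $P$ of degree $d$ with leading coefficient $\alpha$ mod $1$. This follows from Weyl's inequality and the Erd\H{o}s--Tur\'an inequality \cite[Chapters 1 and 3]{Mon}. One takes $T$ to be the order of $\alpha$ if it is finite, and the denominator of a sufficiently late continued fraction convergent otherwise.

\begin{proposition}\label{mod-one}
There is a multiple $N$ of $N_0$, depending only on $F$, such that for every tiling by $F$ of level at most $3$, all the functions $g_j$ mod $1$ are $N\ZZ^2$-periodic.
\end{proposition}

\begin{proof}
Suppose not. Then for each $\nu\in\NN$ there is a tiling $A_\nu$ of level at most $3$ such that one of its functions $g_j^\nu$ mod $1$ is not $\nu!\ZZ^2$-periodic. We say that a statement holds for {\em most} $\nu$ if it holds on a set belonging to $\calu$. For most $\nu$ the level has the same value $k\leq3$.

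\medskip\noindent
{\it Removing the rational coefficients.} Let $K$ be the group of sequences in $\RR/\ZZ$, with two sequences identified if they agree for most $\nu$. This group is divisible, and its torsion subgroup consists of the constant rational sequences. Hence $K=(\QQ/\ZZ)\oplus V$ for some vector space $V$ over $\QQ$.

Each nonconstant coefficient of the polynomials in Lemma \ref{averages} (c), viewed as a sequence in $\nu$, is an element of $K$. There are finitely many such elements. Let $N$ be a common multiple of $N_0$ and the denominators of their components in $\QQ/\ZZ$. On a coset $C$ of $N\ZZ^2$ these components contribute only a constant, so that
\begin{equation}\label{phases}
g_j^\nu(x)\equiv\beta^\nu_{C,j}+\sum_{d=1}^{m-1}\theta^\nu_{C,j,d}\,\ell_j(x)^d\pmod 1,\qquad x\in C,
\end{equation}
where each sequence $\theta_{C,j,d}=(\theta_{C,j,d}^\nu)_\nu$ belongs to $V$. Let $I(C)$ be the set of $j$ such that $\theta_{C,j,d}\neq0$ for some $d$. Some $I(C)$ is nonempty, since otherwise all $g_j^\nu$ mod $1$ would be $N\ZZ^2$-periodic for most $\nu$, including some $\nu\geq N$.

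By Lemma \ref{averages} (a), the polynomial $\sum_{j,d}\theta_{C,j,d}\,\ell_j^d$, with coefficients in $V$, is constant on $C$. Separating its homogeneous parts, we get
\begin{equation}\label{homogeneous}
\sum_j\theta_{C,j,d}\,\ell_j^d=0\qquad(d\geq1).
\end{equation}
The $d$-th powers of at most $d+1$ pairwise nonproportional linear forms are linearly independent. Thus (\ref{homogeneous}) has either no nonzero terms or at least $d+2$ of them. In particular, a nonempty $I(C)$ has at least three elements.

\medskip\noindent
{\it The second moment.} For a uniformly bounded sequence of functions $\psi=(\psi^\nu)$ and a coset $C=x+N\ZZ^2$, define
$$
\EE_C\psi=\lim_{\nu\to\calu}\ \lim_{T\to\calu}\frac1{T^2}\sum_{y\in\{1,\dots,T\}^2}\psi^\nu(x+Ny).
$$
This does not depend on the choice of $x\in C$. It is also unchanged if each $\psi^\nu$ is replaced by an average of finitely many of its translates by vectors of $N\ZZ^2$, which may depend on $\nu$.

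Let $j\in I(C)$ and $i\neq j$, and put $s_j^\nu=g_j^\nu-\frac12$. For $x\in C$, the sequence $n\mapsto g_j^\nu(x+nNu_i)$ is a polynomial mod $1$. For most $\nu$, its degree is the largest $d$ with $\theta_{C,j,d}\neq 0$, and its leading coefficient is $(N\ell_j(u_i))^d\,\theta^\nu_{C,j,d}$. This coefficient is independent of $x$. Its order tends to infinity along $\calu$, because $V$ is torsion free. Since $0\leq g_j^\nu\leq1$, Weyl's theorem provides lengths $T_\nu$ such that the averages of $s_j^\nu$ and $(s_j^\nu)^2$ over $\{x+nNu_i:1\leq n\leq T_\nu\}$ tend along $\calu$ to $0$ and $\frac1{12}$, uniformly in $x\in C$. Consequently,
\begin{equation}\label{orthogonal}
\EE_C\,s_j^2=\frac1{12},\qquad \EE_C(s_j\psi)=0\quad\hbox{if every $\psi^\nu$ is $Nu_i$-periodic}.
\end{equation}

By Lemma \ref{averages} (a), on $C$ we have
$$
\one_{A_\nu}-\frac12=\sum_{j\in I(C)}s_j^\nu+r^\nu,
$$
where $r^\nu$ is the sum of a bounded constant and the functions $g_i^\nu$ with $i\notin I(C)$. Squaring and using (\ref{orthogonal}), we find that
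$$
\frac14=\frac{|I(C)|}{12}+\EE_C\,r^2 .
$$
If $I(C)$ is nonempty, it follows that $|I(C)|=3$ and $\EE_C\,r^2=0$. Therefore $\EE_C\one_{A_\nu}=\frac12$. By the remark after (\ref{homogeneous}), we also have $\theta_{C,j,d}=0$ for all $d\geq2$.

\medskip\noindent
{\it Conclusion.} Define $\tau_j(x)=\theta_{C,j,1}$ for $x\in C$. At each point either none or exactly three of the $\tau_j$ are nonzero, and (\ref{homogeneous}) gives (\ref{balance}). Let $L$ be parallel to $u_j$, and let $\ell_j(w)=1$. By Lemma \ref{averages} (b), $\one_{F\cap L}*g_j^\nu$ has the same value at $x$ and $x+Nw$. By (\ref{phases}), this implies $N\sum_{f\in F\cap L}\tau_j(x-f)=0$ in $V$, which gives (\ref{lines}). The values of the $\tau_j$ span a finite-dimensional subspace of $V$, and we embed it $\QQ$-linearly in $\RR$. Proposition \ref{seven} now provides $x,\epsilon$ with $|H(x,\epsilon)|\geq7$.

Let $\rho(y)=\EE_{y+N\ZZ^2}\one_{A_\nu}$. This function is periodic and nonnegative, it equals $\frac12$ on $\Gamma$, and $\one_F*\rho=k$. The Fourier expansion of $\rho-k/|F|$ involves only characters $\zeta^y$ with $F(\zeta^{-1})=0$, or equivalently $F(\zeta)=0$. Hence $\one_{-F}*\rho=k$ as well. For either value of $\epsilon$, we conclude that
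$$
3\geq k=\sum_{f\in F}\rho(x+\epsilon f)\geq\frac12|H(x,\epsilon)|\geq\frac72,
$$
a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{low-levels}, with $N$ as in Proposition \ref{mod-one}. On a coset $C$ of $N\ZZ^2$, each $g_j$ either is a constant in $(0,1)$ or takes values in $\{0,1\}$. Put $B_j=\{x\in C: g_j(x)=1\}$. Then $g_j-\one_{B_j}$ is constant on $C$, and (i) follows from Lemma \ref{averages} (a).

Let $\mu$ be an invariant measure, and fix $x$ and $j$. By Birkhoff's theorem, $g_j(x)$ is almost surely equal to the conditional probability of the event $x\in A$, given the $\sigma$-algebra of $h_j$-invariant events. Hence, for almost every $A$ and for all $x$ and $j$,
$$
g_j(x)\in\{0,1\}\quad\hbox{implies}\quad\one_A(x)=g_j(x).
$$
Take such an $A$ and a coset $C$. If some $g_j$ takes values in $\{0,1\}$ on $C$, then $\one_A=g_j$ on $C$, and $A\cap C$ is $Nu_j$-periodic. Otherwise all $g_j$ are constant on $C$, and so is $\one_A$. This proves (iii).

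Finally, let $Y$ be the family of all subsets of $\ZZ^2$ whose intersection with each coset of $N\ZZ^2$ is invariant under one of the $Nu_j$. This family is closed and translation invariant. The orbit closure of any tiling of level $k\leq3$ carries an invariant measure, and so it meets $Y$ by (iii). If it is minimal, it is therefore contained in $Y$. This proves (ii).

\section{Proof of Theorem \ref{examples}}

Our tile is a three-dimensional box mapped into the plane, and we modify its lattice tilings by shifting columns in three directions. This technique is due to Szab\'o \cite{Sz}; see \cite{St} and \cite[Section 3]{LZ} for its use in constructing integer tilings with long periods. At level $1$ the shifted columns have to be disjoint. At higher levels, we can let them overlap.

Choose distinct odd primes $p_1,p_2,p_3$ with $M=p_1p_2p_3\geq k+4$. In this section, let
$$
u_1=(1,0),\quad u_2=(0,1),\quad u_3=(-1,-1),\qquad v_i=\frac M{p_i}u_i,\qquad \ell_i(x)=\det(u_i,x).
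$$
Note that $\ell_1+\ell_2+\ell_3=0$. Let $\Lambda$ be the kernel of the map $\pi:\ZZ^2\to\ZZ_M$ given by $\pi(x)=x_1+x_2$, and put
$$
F=\{n_1v_1+n_2v_2+n_3v_3:\ 0\leq n_i<p_i\}.
$$
Since $\pi(v_i)$ has order $p_i$, these $M$ sums are distinct mod $\Lambda$. Thus each coset of $\Lambda$ is a tiling of level $1$ by $F$. If $b$ is any function of $\ell_i$ and $y\in\ZZ^2$, then
\begin{equation}\label{shift}
\one_F*\big(b\,(\one_{y+\Lambda}-\one_{y+v_i+\Lambda})\big)=0.
\end{equation}
Indeed, $b$ is $v_i$-periodic and $p_iv_i\in\Lambda$, so that the sum over $n_i$ telescopes to zero. We fix the constants $\eta_1=\eta_2=\frac13$ and $\eta_3=-\frac23$.

To prove (i), let $\lambda_i=\ell_i+\eta_i$, and let $b_i$ be the indicator function of the half-plane $\lambda_i>0$. At each lattice point the numbers $\lambda_1,\lambda_2,\lambda_3$ are nonzero and have sum zero. Hence $b_1+b_2+b_3-1$ is the indicator function of the region $\lambda_1\lambda_2\lambda_3<0$, which consists of three of the six sectors cut out by the lines $\lambda_i=0$. We may therefore define a set $A_0$ by
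\begin{align*}
\one_{A_0}&=(b_1+b_2+b_3-1)\one_\Lambda+\sum_{i=1}^3(1-b_i)\one_{v_i+\Lambda}\\
&=\sum_{i=1}^3\one_{v_i+\Lambda}-\one_\Lambda+\sum_{i=1}^3b_i(\one_\Lambda-\one_{v_i+\Lambda}).
\end{align*}
By (\ref{shift}), $A_0$ is a tiling of level $3-1=2$. It lies in four cosets of $\Lambda$. Adding $k-2$ other cosets, we obtain a tiling $A$ of level $k$ with
$$
A\cap\Lambda=\{x\in\Lambda:\ \lambda_1(x)\lambda_2(x)\lambda_3(x)<0\}.
$$

Suppose that $A$ is weakly periodic. Then there is a finite set $D\subset\Lambda\setminus\{0\}$ such that each $x\in A\cap\Lambda$ satisfies $x+h\ZZ\subset A\cap\Lambda$ for some $h\in D$. Take $x=(-nM,nM)\in A\cap\Lambda$, with $n$ so large that $|\lambda_i(x)|>|\ell_j(h)|$ for all $i,j$ and all $h\in D$. We claim that $\lambda_1\lambda_2\lambda_3$ takes both signs on $x+h\ZZ$ for every $h\in D$, which is a contradiction.

If $h$ is not parallel to any $u_i$, the product is a polynomial of degree exactly $3$ on this progression, and the claim is clear. Suppose that $h$ is parallel to $u_1$; the other cases are the same. Then $\lambda_1$ is constant on the progression, and
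$$
\lambda_1\lambda_2\lambda_3=-\lambda_1\cdot\lambda_2(\lambda_1+\lambda_2).
$$
The values of $\lambda_2$ form a two-sided progression with step $|\ell_2(h)|<|\lambda_1|$. One of them lies strictly between $0$ and $-\lambda_1$, and there $\lambda_2(\lambda_1+\lambda_2)<0$. For large $|\lambda_2|$ this factor is positive. This proves the claim, and (i).

To prove (ii), fix an irrational $\theta$ and use the carry function, as in \cite{KS,GT1}:
$$
b=\sum_{i=1}^3\{\theta\ell_i+\eta_i\}-1 .
$$
The three numbers $\theta\ell_i(x)+\eta_i$ are not integers and have sum zero, so that $b$ takes values in $\{0,1\}$. For $J\subset\{1,2,3\}$ put $v_J=\sum_{i\in J}v_i$, and define $A_1$ by
$$
\one_{A_1}=\frac12\sum_J\one_{v_J+\Lambda}+\Big(b-\frac12\Big)\sum_J(-1)^{|J|}\one_{v_J+\Lambda}.
$$
For each $i$, the alternating sum can be grouped into differences $\pm(\one_{y+\Lambda}-\one_{y+v_i+\Lambda})$. Since $b-\frac12$ is a sum of functions of $\ell_1$, $\ell_2$ and $\ell_3$, (\ref{shift}) shows that $A_1$ is a tiling of level $4$. Add $k-4$ other cosets of $\Lambda$ to get a tiling $A_2$ of level $k$.

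Let $A$ be any limit of translates of $A_2$. Passing to a subsequence, we find a coset $C$ of $\Lambda$ and functions $\sigma_i:\ZZ^2\to[0,1]$ such that
$$
\one_A=\sigma_1+\sigma_2+\sigma_3-1\quad\hbox{on }C,
$$
where $\sigma_i$ depends only on $\ell_i$ and $\sigma_i-\theta\ell_i$ is constant mod $1$. Suppose that $\one_A$ is a finite sum of singly periodic functions, each with finitely many values. Choose a nonzero $h\in\Lambda\cap\ZZ u_1$ that is a period of every summand having a period parallel to $u_1$, and let $g(x)=\avg_n\one_A(x+nh)$. Averaging along $h$ leaves those summands unchanged and makes the others periodic. Hence $g$ takes finitely many values. On the other hand, $g$ agrees on $C$ with the sum of $\sigma_1$ and a periodic function, and $\sigma_1$ takes infinitely many values on $C$. This is a contradiction. Any element of a minimal subset of the orbit closure of $A_2$ therefore has the properties required in (ii).

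\section{Small tiles and exceptional sets}\label{sec-cons}

The tile in the level $4$ example of \cite{GT1} has eight points. Theorem \ref{low-levels} shows that no smaller tile has a uniformly recurrent tiling, of any level, that fails to be weakly periodic.

\begin{corollary}
If $|F|\leq7$, the conclusions of Theorem \ref{low-levels} hold for tilings by $F$ of every level.
\end{corollary}

\begin{proof}
If $A$ has level $k\geq4$, then its complement is either empty or a tiling of level $|F|-k\leq3$. All three statements in Theorem \ref{low-levels} are preserved by taking complements.
\end{proof}

The tiling in Theorem \ref{examples} (i) looks periodic everywhere except near three lines. At levels $2$ and $3$, the failure of weak periodicity is always confined to a sparse set. Let $Y$ be the family of weakly periodic sets defined at the end of Section 2.

\begin{corollary}
Let $A$ be any tiling by $F$ of level at most $3$, and let $R>0$. The set of $x\in\ZZ^2$ such that $A$ does not agree on $x+[-R,R]^2$ with any member of $Y$ has upper Banach density zero.
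\end{corollary}

\begin{proof}
The configurations that agree with no member of $Y$ on $[-R,R]^2$ form an open and closed set $U$ disjoint from $Y$. Suppose that $A-x\in U$ for a fixed positive proportion of the points $x$ in a sequence of growing squares. Average the point masses at $A-x$ over these squares and take a weak limit point. This gives an invariant measure $\mu$ with $\mu(U)>0$, contrary to Theorem \ref{low-levels} (iii).
\end{proof}

At level $1$, the periods in \cite{GT1} are bounded by a polynomial in the diameter of $F$ when $|F|$ is fixed. Our proof of Proposition \ref{mod-one} is by compactness and gives no explicit value of $N$. We do not know whether a polynomial bound holds at levels $2$ and $3$.

\end{document}
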